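# Fixed-point elimination in intuitionistic propositional logic in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghilardi, Gouveia and Santocanale gave a procedure that eliminates least and greatest fixed points from intuitionistic propositional formulas. Its output can be exponentially large even for a single fixed point. We show that arbitrarily nested and alternating fixed points can be eliminated in polynomial time if the output may share subformulas. We also determine the cost without sharing. A single fixed point has a closed form of polynomial size. For formulas of size $n$ with least fixed points nested to depth $d\le n^{1-\varepsilon}$, the optimal worst-case output size is $n^{\Theta(d)}$. Finally, we prove a sharp bound on the number of iterations needed to solve a positive system of equations.

## 1. Introduction

Formulas of the intuitionistic propositional calculus IPC are built from variables, $\top,\bot,\wedge,\vee,\to$. An occurrence is *positive* if it lies inside an even number of antecedents, and *negative* otherwise. A formula is positive (negative) in $x$ if all free occurrences of $x$ are. The calculus $\mu$IPC adds the least and greatest fixed points $\mu x.\varphi$ and $\nu x.\varphi$, for $\varphi$ positive in $x$. We write $\equiv$ for equality in all Heyting algebras.

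The *size* of a formula is the number of nodes of its syntax tree. Its *$\mu$-depth* is the largest number of $\mu$-binders on a branch. An *IPC circuit* is an IPC formula presented as a directed acyclic graph, so that subformulas may be shared.

### Previous results

Ruitenburg [3] proved that every IPC formula satisfies $\varphi^{r+2}(x)\equiv\varphi^r(x)$ for some $r$. Hence every $\mu$IPC formula is equivalent to an IPC formula. Mardaev [4, 5] proved the definability of least fixed points independently. Ruitenburg's theorem has since been reproved semantically [6] and mechanized [7]. The best quantitative results I know of are the following; for [3–5] I rely on the accounts in [2, 7].

* **Elimination by normal forms.** The main result of Ghilardi, Gouveia and Santocanale [1], and of its extended version [2], is an explicit elimination procedure. They show that $\nu x.\varphi\equiv\varphi(\top)$. Their elimination of $\mu$ passes through a conjunctive normal form, which can be exponentially large for a single binder.
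* **Elimination by iteration.** Ruitenburg's proof gives $r\le 2n+2$ for formulas of size $n$, as noted in [2]. A single fixed point therefore has a circuit of size $O(n^2)$ and a formula of size $n^{O(n)}$. For nested fixed points the circuit bound is squared at each level, which gives $n^{O(2^d)}$ at $\mu$-depth $d$.
* **Convergence in fragments.** By [1], a disjunctive formula with $h$ head subformulas reaches its least fixed point in $h+1$ steps, and this is optimal. The bound $h+1$ also holds for weakly negative formulas $\psi_0(\psi_1(x),\dots,\psi_h(x))$. Further fragments are treated in [2], which notes that the resulting bounds for general formulas are not tight.
* **Related lower bounds.** IPC circuits can be exponentially smaller than IPC formulas [9, Example B.11]. Over finite partial orders, the classical modal $\mu$-calculus is exponentially more succinct than modal logic [8]. Neither result concerns the succinctness of $\mu$IPC.

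### New results

**Theorem A (polynomial-time elimination).** Given a $\mu$IPC formula of size $n$ and $\mu$-depth at most $d$, where $d\geq1$, one can compute in polynomial time an equivalent IPC circuit of size $O(dn^2)$. In particular, size $O(n^3)$ always suffices.

The next theorem uses the following notion. Let $\varphi_1,\dots,\varphi_k$ be IPC formulas positive in each of $\vec x=x_1,\dots,x_k$. Let $\alpha_1,\dots,\alpha_h$ be IPC formulas negative in each $x_j$, possibly because $x_j$ does not occur. They form a *head list* for $\vec\varphi$ if every $\varphi_j$ is generated by the grammar

$$\psi::=x_j\ \mid\ \gamma(\alpha_1,\dots,\alpha_h)\ \mid\ \psi\wedge\psi\ \mid\ \psi\vee\psi\ \mid\ \alpha_i\to\psi. \tag{1}$$

Here $\gamma(y_1,\dots,y_h)$ is any IPC formula not containing $\vec x$; it may contain other variables.

There is always a *canonical* head list. It consists of the antecedents of those implications that contain some $x_j$ and do not themselves lie inside an antecedent. Its length is at most the number of implications.

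**Theorem B (closed form).** Let $\varphi(x)$ be an IPC formula positive in $x$, with head list $\alpha_1,\dots,\alpha_h$. Let $T_j$ be any $\{\wedge,\vee\}$-combination of $\alpha_1(\top),\dots,\alpha_h(\top)$ expressing that at least $j$ of them hold, with $T_0=\top$ and $T_{h+1}=\bot$. Then

$$\mu x.\varphi\ \equiv\ \bigwedge_{j=0}^{h}\Big(T_j\to\varphi\big(\varphi(T_{j+1})\big)\Big). \tag{2}$$

Consequently, if $\varphi$ has size $n$, then $\mu x.\varphi$ is equivalent to an IPC formula of size $O(n^{10})$, with no sharing.

Let $L(n,d)$ be the least number such that every $\mu$IPC formula of size at most $n$ and $\mu$-depth at most $d$ has an equivalent IPC formula of size at most $L(n,d)$.

**Theorem C (the cost without sharing).** For $d\ge1$ and $n\ge10d$,

$$\left\lfloor \frac{n}{10d}\right\rfloor^{d}\ \le\ L(n,d)\ \le\ n^{O(d)},$$

and an equivalent IPC formula can be computed in time $n^{O(d)}$. Thus $L(n,d)=n^{\Theta(d)}$ for $d\le n^{1-\varepsilon}$, with $\varepsilon>0$ fixed. With unrestricted nesting the worst-case size is $2^{\Omega(n)}$, so sharing is necessary in Theorem A.

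**Theorem D (sharp convergence).** Suppose that a positive system $\vec x=\vec\varphi(\vec x)$ of $k$ equations has a head list of length $h$. In every Heyting algebra, iteration from $(\bot,\dots,\bot)$ reaches the least solution in at most $k(h+1)$ steps. This is optimal for all $k\geq1$ and $h\geq0$. For $k=1$, moreover, $\varphi^{h+2}(x)\equiv\varphi^{h+1}(x)$.

Linear convergence for one equation was already known from [3]. Theorem D adds the exact bound and its extension to systems. Both $h+1$ bounds of [1] are special cases: take as head list the head subformulas, respectively $\psi_1,\dots,\psi_h$.

Two ideas are borrowed. Measuring progress by how many formulas from a fixed list have become true is in the spirit of Ruitenburg's proof. Cutting along threshold functions follows Berkowitz's treatment of slice functions [12].

## 2. Preliminaries

Every $\mu$IPC formula has a value in every Heyting algebra and is equivalent to an IPC formula in the same free variables [2, 3]. Since IPC has the finite model property, it suffices to prove equivalences in finite Kripke models.

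A *model* is thus a finite poset $W$ in which the variables denote upsets. We identify a formula with the upset it denotes. The connectives $\wedge,\vee$ are intersection and union, and

$$A\to B=\{w:\text{every }v\ge w\text{ in }A\text{ is in }B\}.$$

Put ${\uparrow}w=\{v:v\ge w\}$ and $w^+=\{v:v>w\}$. A formula is monotone in its positive variables and antitone in its negative ones.

We constantly use **locality**: the value of a $\mu$IPC formula on an upset $U$ can be computed in the submodel $U$. In particular, it depends only on the values of its free variables on $U$. Indeed, $X\mapsto X\cap U$ is a Heyting homomorphism, and fixed points in a finite model are reached by finite iteration.

Let $f$ be the map on upsets defined by a $\mu$IPC formula positive in $x$. Call a point $v$ *good for $f$* if $v\in f(v^+)$. Part (a) below is the usual induction on a finite poset, and part (b) is from [1].

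**Lemma 1.**

(a) $w\in\mu f$ if and only if every $v\ge w$ is good for $f$.

(b) $X\cap f(W)\subseteq f(X)$ for every upset $X$, and $\nu f=f(W)$.

*Proof.* (a) Suppose that every $v\ge w$ is good. By downward induction on $v\ge w$ we have $v^+\subseteq\mu f$, and hence $v\in f(v^+)\subseteq\mu f$. Conversely, suppose that some $v\ge w$ is not good. In the submodel ${\uparrow}v$ we have $f(v^+)\subseteq v^+$. So $v\notin\mu f$, and therefore $w\notin\mu f$.

(b) The sets $X$ and $W$ agree on $X$, so $f(X)$ and $f(W)$ agree on $X$. Taking $X=f(W)$ gives $f(W)\subseteq f(f(W))$. Hence $f(W)$ is a fixed point, necessarily the greatest. ∎

Now let $\vec\varphi$ have head list $\alpha_1,\dots,\alpha_h$, and let $F$ be the map it defines on $k$-tuples of upsets. For such a tuple $X$, let $X[v]\in\{0,1\}^k$ record which components contain $v$. The next lemma says that $F$ acts pointwise wherever the heads are constant.

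**Lemma 2.** Let the tuples $X,Y$ agree on an upset $U$. Suppose there is a set $\tau\subseteq\{1,\dots,h\}$ such that

$$\{i:v\in\alpha_i(X)\}=\{i:v\in\alpha_i(Y)\}=\tau\qquad\text{for all }v\notin U.$$

Then for every $v$, $X[v]=Y[v]$ implies $F(X)[v]=F(Y)[v]$.

*Proof.* By locality, $\psi(X)$ and $\psi(Y)$ agree on $U$ for every formula $\psi$. This settles the case $v\in U$. Together with the hypothesis, it also gives $\alpha_i(X)=\alpha_i(Y)$ for all $i$.

Let $v\notin U$ and $X[v]=Y[v]$. We show by induction on (1) that $\psi(X)$ and $\psi(Y)$ agree at $v$. Only the case $\alpha_i\to\psi$ needs an argument.

* If $i\in\tau$, the antecedent holds at $v$. By persistence the implication then holds at $v$ exactly when $\psi$ does, and the induction hypothesis applies.
* If $i\notin\tau$, the antecedent holds only inside $U$, where $\psi(X)$ and $\psi(Y)$ agree. ∎

## 3. Proof of Theorem D

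**Upper bound.** Work in a finite model. Start from any tuple $X^0\subseteq F(X^0)$ and put $X^{t+1}=F(X^t)$. This sequence is increasing. Define

$$C_t=\{w: X^t\text{ and }X^{t+1}\text{ agree on }{\uparrow}w\},\qquad \tau_t(w)=\{i:w\in\alpha_i(X^t)\}.$$

The set $C_t$ is an upset, and by locality all $X^s$ with $s\ge t$ agree on it. The set $\tau_t(w)$ increases with $w$. It decreases with $t$, because the heads are antitone.

*Claim.* If $w\notin C_{t+k}$, then there is $v\ge w$ with $v\notin C_t$ and $\tau_t(v)\supsetneq\tau_{t+k}(w)$.

Suppose there is no such $v$, and pass to the submodel ${\uparrow}w$. For $v\notin C_t$ and $t\le s\le t+k$ we have

$$\tau_{t+k}(w)\subseteq\tau_s(v)\subseteq\tau_t(v).$$

By assumption the two ends are equal. So Lemma 2, with $U=C_t$, applies to the pair $X^s,X^{s+1}$ whenever $t\le s<t+k$.

Fix any $v\ge w$. Among the $k+1$ inequalities

$$X^t[v]\le X^{t+1}[v]\le\dots\le X^{t+k+1}[v]$$

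in $\{0,1\}^k$, at least one is an equality. By Lemma 2, all later ones are equalities too. Thus $X^{t+k}[v]=X^{t+k+1}[v]$ for all $v\ge w$. This says that $w\in C_{t+k}$, and the claim follows.

If some point lay outside $C_{k(h+1)}$, we could apply the claim $h+1$ times. This would give a chain of $h+1$ strict inclusions between subsets of $\{1,\dots,h\}$, which is impossible. So $X^{k(h+1)}$ is a fixed point.

Take $X^0=(\emptyset,\dots,\emptyset)$. Then the identity $\vec\varphi^{\,k(h+1)+1}(\bot)=\vec\varphi^{\,k(h+1)}(\bot)$ holds in all finite models, and hence in all Heyting algebras. A fixed point reached from the bottom is the least one.

**The last assertion.** Let $k=1$, write $f=F$, and let $X$ be any upset. Put $X^0=X\cap f(W)$. The sets $f(X)$ and $f(X^0)$ lie inside $f(W)$ and agree there by locality, so they are equal. By Lemma 1(b), $X^0\subseteq f(X^0)$. Hence $f^{h+1}(X)=f^{h+1}(X^0)$ is a fixed point.

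**Optimality.** We add a delay to the example in [1]. Let $\varphi(x)=q\vee\bigvee_{i=1}^h(p_i\to x)$. Let $W$ consist of the subsets of $\{1,\dots,h\}$, ordered by inclusion. Make $p_i$ true at the sets containing $i$, and $q$ true only at the full set.

Then $p_i\to X=\{s:s\cup\{i\}\in X\}$, and by induction $\varphi^t(\emptyset)=\{s:|s|>h-t\}$. The system

$$x_1=\varphi(x_k),\qquad x_{j+1}=x_j\quad(1\le j<k)$$

has head list $p_1,\dots,p_h$. After $t$ steps its last component is $\varphi^{\lfloor t/k\rfloor}(\emptyset)$. This first equals $W$ at $t=k(h+1)$. ∎

## 4. Proof of Theorem B

Work in a finite model. Let $f$ be the map defined by $\varphi$, and put $A_i=\alpha_i(W)$. Since $\wedge$ and $\vee$ are evaluated pointwise, $T_j$ is the set of points that lie in at least $j$ of the $A_i$.

**Right to left.** Pass to the submodel on which the right side of (2) holds. There $T_j\subseteq f^2(T_{j+1})$ for all $j$. Starting from $T_{h+1}=\emptyset$, downward induction on $j$ gives $T_j\subseteq\mu f$. Finally, $T_0$ is the whole submodel.

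**Left to right.** Let $w\in\mu f\cap T_j$. We must show that $w\in f^2(T_{j+1})$. Pass to $W={\uparrow}w$. Then $\mu f=W=f(W)$. By Lemma 1, every point is good and $Z\subseteq f(Z)$ for every upset $Z$. Put

$$U=T_{j+1},\qquad X=f(U),\qquad Y=f(X),$$

so that $U\subseteq X\subseteq Y$. Let $\tau=\{i:w\in A_i\}$. We make two observations.

1. Every $v\notin U$ lies in exactly those $A_i$ with $i\in\tau$. Indeed, it lies in all of these, $|\tau|\ge j$, and it lies in at most $j$ of the $A_i$.
2. Every maximal point $u$ of $W\setminus U$ lies in $X$. Indeed, $u$ is good and $U$ agrees with $u^+$ on ${\uparrow}u$.

We now check the hypotheses of Lemma 2. The sets $X,Y$ agree on $U$, since both contain it. Let $Z\in\{X,Y\}$ and $v\notin U$. If $i\in\tau$, then $v\in A_i\subseteq\alpha_i(Z)$, since $\alpha_i$ is antitone.

Conversely, let $v\in\alpha_i(Z)$. Choose $u\ge v$ maximal in $W\setminus U$. Then $u\in\alpha_i(Z)$, and ${\uparrow}u\subseteq Z$ by observation 2. By locality $u\in A_i$, so $i\in\tau$ by observation 1.

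Lemma 2 therefore applies. If $v\notin Y$, then $v\notin X$, so $f(Y)$ and $f(X)=Y$ agree at $v$. Thus $v\notin f(Y)$. This shows $f(Y)\subseteq Y$, whence $W=\mu f\subseteq Y=f^2(T_{j+1})$. This proves (2).

**Size.** Valiant [10] proved that majority on $h$ inputs has $\{\wedge,\vee\}$-formulas of size $O(h^{5.3})$. Padding with constants gives the same bound for every threshold. For the canonical head list, $h\le n$ and each $\alpha_i(\top)$ has size at most $n$. So $T_j$ has size $O(n^{6.3})$, each conjunct of (2) has size $O(n^{8.3})$, and (2) has size $O(n^{9.3})$. ∎

For a deterministic algorithm, use instead the sorting networks of depth $O(\log h)$ of Ajtai, Komlós and Szemerédi [11], which are constructible in polynomial time. Their outputs unfold into threshold formulas of size $h^{O(1)}$. So (2) can be written out in polynomial time, with a larger exponent.

## 5. Nested fixed points

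An inner fixed point may depend on outer recursion variables. The naive method therefore expands it afresh at every step of every outer iteration. We show that it is enough to know the inner fixed point at one argument, namely with all outer recursion variables set to $\top$.

Let $\Phi$ be a $\mu$IPC formula. By Lemma 1(b), we may replace each $\nu x.\psi$ by $\psi[\top/x]$. This increases neither size nor $\mu$-depth. Rename the remaining bound variables so that they are pairwise distinct and distinct from the free variables of $\Phi$. Call them *recursion variables*, and call the free variables of $\Phi$ *parameters*.

Each recursion variable $y$ has a unique *binder*, the subformula $\mu y.\theta$. Let $M_y$ be obtained from this binder by substituting $\top$ for all its free recursion variables. Let $z_y$ be a fresh variable.

**Proposition 3.** Let $x$ be a recursion variable whose binder has size $s$. One can compute in polynomial time an IPC formula $\widehat\chi$, positive in $x$ and of size at most $6s$, such that

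$$M_x\equiv(\mu x.\widehat\chi)\,[M_y/z_y]_y .$$

The variables of $\widehat\chi$ are among $x$, the parameters, and the $z_y$ with $y$ bound strictly inside the binder of $x$.

*Proof.* Write $M_x=\mu x.\chi$, so that $x$ is the only recursion variable that can be free in $\chi$. From now on, subformulas are occurrences in $\chi$, and their signs are taken in $\chi$. A binder $\mu y.\theta$ in $\chi$ still yields $M_y$ when its free recursion variables are set to $\top$. Every occurrence of $x$ is positive, and every occurrence of another recursion variable has the sign of its binder.

**The construction.** For a subformula $\psi$, first define $\psi\langle P,Q\rangle$ by

$$\begin{aligned}
p\langle P,Q\rangle&=p&&\text{for parameters and constants},\\
y\langle P,Q\rangle&=P&&\text{for recursion variables, including }x,\\
(\alpha\circ\beta)\langle P,Q\rangle&=\alpha\langle P,Q\rangle\circ\beta\langle P,Q\rangle&&\text{for }\circ\in\{\wedge,\vee\},\\
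(\alpha\to\beta)\langle P,Q\rangle&=\alpha\langle Q,P\rangle\to\beta\langle P,Q\rangle,\\
(\mu y.\theta)\langle P,Q\rangle&=(Q\to z_y)\wedge\theta\langle P,Q\rangle.
\end{aligned}$$

Within $\psi\langle P,Q\rangle$, the argument $P$ is placed only at positive positions and $Q$ only at negative ones.

Next define $\widehat\psi$ for every subformula $\psi$ that is not strictly inside a negative binder. The operation fixes parameters and constants, sends every recursion variable to $x$, and commutes with $\wedge,\vee,\to$. On binders, put

$$\widehat{\mu y.\theta}=\begin{cases}z_y\wedge\widehat\theta&\text{if the binder is positive},\\[2pt] z_y\vee(\mu y.\theta)\langle z_y,x\rangle&\text{if the binder is negative}.\end{cases}$$

Each node of $\chi$ produces at most six nodes of $\widehat\chi$.

The formula $\widehat\chi$ is positive in $x$. Outside negative binders, every occurrence of a recursion variable is positive. In the translation of a negative binder, $x$ is placed only at negative positions, and these are positive in $\widehat\chi$.

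**Correctness.** Interpret each $z_y$ as $M_y$. By Lemma 1(a), it suffices to show that $\chi$ and $\widehat\chi$ have the same good points in every finite model.

So fix a point $w$, pass to $W={\uparrow}w$, and put $D=w^+$. For an upset $Z$, write $\psi^Z$ for the value of $\psi$ when all its free recursion variables denote $Z$. In particular, $(\mu y.\theta)^W=M_y$. We shall prove that $\widehat\chi(D)=\chi^D$.

First, every binder satisfies

$$(\mu y.\theta)^D=(D\to M_y)\cap\theta^D. \tag{3}$$

To see this, let $V$ be the left side. On $D$, both $V$ and $D\to M_y$ agree with $M_y$, while $\theta^D$ agrees with $\theta^W\supseteq M_y$. So (3) holds on $D$. By Lemma 1(a), $w\in V$ if and only if $D\subseteq V$ and $w\in\theta^D$. Moreover, $D\subseteq V$ is equivalent to $D\subseteq M_y$, that is, to $w\in D\to M_y$. This proves (3).

By induction on $\psi$, equation (3) gives

$$\psi\langle D,D\rangle=\psi^D\qquad\text{for every subformula }\psi. \tag{4}$$

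We now show by induction that $\widehat\psi(D)=\psi^D$ whenever $\widehat\psi$ is defined. Only a binder $\psi=\mu y.\theta$ needs an argument. Put $V=\psi^D$. All binders enclosing $\psi$ are positive. Hence the free recursion variables of $\psi$ occur only positively in $\chi$.

*The binder is positive.* Then $\psi$ is monotone in its free recursion variables, so $V\subseteq M_y$. By (3) and the induction hypothesis,

$$V=V\cap M_y=M_y\cap\theta^D=\widehat\psi(D).$$

*The binder is negative.* Then $\psi$ is antitone in its free recursion variables, so $M_y\subseteq V$. Put

$$E=\widehat\psi(D)=M_y\cup\psi\langle M_y,D\rangle .$$

If $M_y=D$, then (4) gives $E=M_y\cup V=V$.

If $M_y\ne D$, then either $M_y=W$ or $D\not\subseteq M_y$. In both cases $(D\to M_y)=M_y$. Now $V$ lies between $M_y$ and $D\to M_y$ by (3), and so does $E$ by the definition of $\psi\langle M_y,D\rangle$. Hence $E=V$ again. ∎

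**Proof of Theorem A.** Build circuits for the formulas $M_x$, processing binders from the inside out. For a binder of size $s_x$, take $\widehat\chi$ from Proposition 3. Its canonical head list has length $h\le6s_x$. By Theorem D,

$$M_x\equiv\widehat\chi^{\,h+1}(\bot)\,[M_y/z_y]_y .$$

Connect $h+1$ copies of $\widehat\chi$ in series, and wire each $z_y$ to the output of the circuit already built for $M_y$. This adds $O(s_x^2)$ gates. Finally, replace each outermost binder of $\Phi$ by its circuit. Such a binder has no free recursion variables, so it is the corresponding $M_x$.

Each node of $\Phi$ lies in at most $d$ binders. Thus $\sum_x s_x\le dn$ and $\sum_x s_x^2\le dn^2$. The construction clearly takes polynomial time. ∎

**Proof of the upper bound in Theorem C.** Proceed in the same order, but express $\mu x.\widehat\chi$ by Theorem B. This gives an IPC formula of size $n^{O(1)}$ in the parameters and the $z_y$. Substitute the formulas already obtained for the $M_y$, all of which have smaller $\mu$-depth than $M_x$. Each level of nesting multiplies the size by at most $n^{O(1)}$. The total size and time are therefore $n^{O(d)}$. ∎

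**Remark.** Theorem A reduces $\mu$IPC validity to IPC validity in polynomial time. Introduce a variable for each gate, and ask whether the equivalences defining the gates imply the output variable. In particular, $\mu$IPC validity is in PSPACE. I do not claim this consequence as new, in view of the PSPACE bound for the modal $\mu$-calculus over S4 frames [13].

## 6. The lower bound in Theorem C

Fix $m\ge1$. In this section $k$ and $l$ range over the $m$ odd numbers $1,3,\dots,2m-1$. Define $\Theta_0=q$ and

$$\Theta_{d+1}=\Big(\mu x.\Big(\Theta_d\vee\bigwedge_{k}\big(p_k\to(p_{k+1}\vee x)\big)\Big)\Big)\to p_0 ,$$

where $x,p_0,\dots,p_{2m}$ are fresh at each step. Then $\Theta_d$ has $\mu$-depth $d$ and size $1+(6m+3)d$.

**Proposition 4.** Every IPC formula equivalent to $\Theta_d$ has at least $m^d$ occurrences of $q$.

For $d\ge1$ the size of $\Theta_d$ is at most $10md$. Taking $m=\lfloor n/(10d)\rfloor$ therefore gives the lower bound in Theorem C. Taking $m=2$ gives formulas of size $15d+1$ whose IPC equivalents have size at least $2^d$.

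*Proof.* By induction on $d$ we construct a finite model $K$, with least element $r'$ and a point $r>r'$, having three properties.

(i) $\Theta_d$ is true at $r$ and false at $r'$.

(ii) Every IPC formula that is true at $r$ and false at $r'$ has at least $m^d$ occurrences of $q$.

(iii) Variables not free in $\Theta_d$ are true everywhere.

Properties (i) and (ii) prove the proposition. For $d=0$, take the chain $r'<r$, with $q$ true only at $r$ and all other variables true at both points.

### The next model

Given $K,r,r'$ for $d$, put $a_{2m}=r$ and $b_{2m}=r'$. Add new points $a_i,b_i$ for $0\le i<2m$, and new points $t,t_k,s,s'$. Extend the order by

$$a_i<a_{i+1},\qquad b_i<a_i,\qquad b_i<b_j\quad(i<j,\ j\text{ even}),$$

$$t<b_0,\qquad t_k<b_0,\qquad t_k<b_k,\qquad s<t_k,\qquad s'<s,\qquad s'<t,$$

and take the transitive closure. Then $K$ is an upset, $s'$ is the least element, and

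$${\uparrow}b_j=\{b_j\}\cup\{b_i:i>j,\ i\text{ even}\}\cup\{a_i:i\ge j\}\cup K. \tag{5}$$

Each fresh variable $p_j$ is true on $K$ by (iii). Make it true at $a_i$ and $b_i$ for $i\ge j$, and false at the other new points. Give every other variable its value from $r$ at all the $a_i$, and its value from $r'$ at the remaining new points. These valuations are upsets, and (iii) is preserved. We prove (i) and (ii) for the pair $s,s'$.

### Property (i)

Collapsing $a_0,\dots,a_{2m}$ to $r$ is a bounded morphism ${\uparrow}a_0\to{\uparrow}r$ that preserves the free variables of $\Theta_d$. So $\Theta_d$ is true at every $a_i$. It is false at every $b_i$, because $b_i\le r'$.

Write $\Theta_{d+1}=J\to p_0$. A point fails to be good for the body of $J$ exactly when $\Theta_d$ is false there and, for some odd $k$, $p_k$ is true and $p_{k+1}$ is false there. These points are exactly the $b_k$ with $k$ odd.

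By Lemma 1(a), $J$ is therefore false exactly at the points $b_k,t_k,s,s'$. The variable $p_0$ is false exactly at $t,t_k,s,s'$. So $t$ is the only point where $J$ holds and $p_0$ fails. Hence $\Theta_{d+1}$ is true at $s$ and false at $s'$.

### Property (ii)

Let $\psi$ be an IPC formula that is true at $s$ and false at $s'$. We use three terms.

* An implication $\alpha\to\beta$ is *refuted at* $v$ if $\alpha$ is true and $\beta$ is false at $v$.
* A formula *detects* an odd index $k$ if it is true at $b_{k-1}$ and false at $b_k$.
* A formula *splits* an index $j\in\{0,\dots,2m\}$ if it is true at $a_j$ and false at $b_j$.

We find a detecting subformula for each odd index, and assign to each its own $m^d$ occurrences of $q$.

**Step 1: every odd $k$ is detected by a subformula of $\psi$.**

Suppose a formula distinguishes two points at which the same variables hold. A smallest subformula that distinguishes them is an implication, and its two sides do not distinguish them. It is refuted at neither point, since otherwise it would be refuted at both.

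Apply this to $\psi$ and $s,s'$. Since ${\uparrow}s'={\uparrow}s\cup\{s',t\}$, we obtain a subformula that is true at $s$ and refuted at $t$. It therefore distinguishes $t$ from $t_k$.

Apply the observation again, to this subformula and $t,t_k$. We have $t^+={\uparrow}b_0$ and $t_k^+={\uparrow}b_0\cup\{b_k\}$. So we obtain an implication refuted at $b_k$ and nowhere in ${\uparrow}b_0$. Since $b_0\le b_{k-1}$, it detects $k$.

**Step 2: smallest detectors.**

For each odd $k$, fix an occurrence $\delta_k$ in $\psi$ of a smallest subformula that detects $k$. No variable or constant detects $k$. If a conjunction or disjunction detects $k$, so does one of its components. Hence $\delta_k$ is an implication $\alpha_k\to\beta_k$.

By (5), $b_k^+\subseteq{\uparrow}b_{k-1}$, so $\delta_k$ is refuted at $b_k$ itself. By minimality $\beta_k$ does not detect $k$, so it is false at $b_{k-1}$. As $\delta_k$ is true there, we obtain

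$$\alpha_k\text{ is true at }b_k\text{ and false at }b_{k-1}. \tag{6}$$

Both $\alpha_k$ and $\delta_k$ are true at $a_k$. Hence $\beta_k$ splits $k$.

The $\delta_k$ are pairwise distinct. Indeed, if $k<l$, then $b_k<b_{l-1}$, so at $b_{l-1}$ the formula $\alpha_k$ is true and $\alpha_l$ is false. Also, each $\delta_k$ is true throughout $K$, since $K\subseteq{\uparrow}b_{k-1}$.

**Step 3: if $\delta_l$ splits $j$, then $j$ is odd and $\delta_l$ detects $j$.**

The formula $\delta_l$ is true at $a_j$ and on $K$, but false at $b_j$. By (5) it is refuted at some $b_i$, where either $i=j$, or $i>j$ and $i$ is even.

We cannot have $i\le l-1$: then $b_i\le b_{l-1}$, so $\alpha_l$ is false at $b_i$ by (6). Nor can $i>l-1$ be even: then $b_i\ge b_{l-1}$, so $\delta_l$ is true at $b_i$.

Thus $i=j$ is odd and $j\ge l$. It follows that $b_{j-1}\ge b_{l-1}$. So $\delta_l$ is true at $b_{j-1}$ and detects $j$.

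**Step 4: descending to $K$.**

Suppose that $\gamma$ splits $j$ but does not split $2m$. We claim that an immediate subformula of $\gamma$ splits either $j$ or an even index.

The formula $\gamma$ is not atomic, because an atom that splits any index splits $2m$. If $\gamma$ is a conjunction or disjunction, one of its components splits $j$.

Let $\gamma=\alpha\to\beta$. It is true at $a_j$, hence at $r$. Since it does not split $2m$, it is true at $r'$, and so on all of $K$. By (5) it is refuted at some $b_i$, where either $i=j$, or $i>j$ and $i$ is even. Both $\alpha$ and $\gamma$ are true at $a_i$, so $\beta$ splits $i$. This proves the claim.

Start at $\beta_k$ and apply the claim repeatedly. We obtain a path down the syntax tree that ends at an occurrence $\gamma_k$ splitting $2m$. Every formula on the path splits either $k$ or an even index.

No formula on this path is one of the $\delta_l$. By Step 3, such a formula would have to detect $k$. But it is a proper subformula of $\delta_k$, contrary to minimality.

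**Step 5: counting.**

Inside $\gamma_k$, replace by $\top$ the outermost of the chosen occurrences $\delta_l$ that it contains. These are true throughout $K$, so the resulting formula is still true at $r$ and false at $r'$. By the induction hypothesis it has at least $m^d$ occurrences of $q$.

Regard these as occurrences in $\psi$. For each of them, $\delta_k$ is the innermost of the chosen occurrences $\delta_l$ that contains it. Indeed, no $\delta_l$ inside $\gamma_k$ contains it, and no $\delta_l$ lies on the path from $\beta_k$ to $\gamma_k$.

The $m$ values of $k$ therefore give disjoint sets of occurrences. So $\psi$ has at least $m^{d+1}$ occurrences of $q$. This proves (ii), and completes the proofs of Proposition 4 and Theorem C. ∎

## 7. What remains open

With unrestricted nesting, Theorem C places the worst-case formula size between $2^{\Omega(n)}$ and $2^{O(n\log n)}$. I do not know the exact order. The exponents in Theorems A and B are not claimed to be optimal.

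## References

1. S. Ghilardi, M. J. Gouveia, L. Santocanale. Fixed-point elimination in the intuitionistic propositional calculus. *FoSSaCS 2016*, LNCS 9634. arXiv:1601.00402.
2. S. Ghilardi, M. J. Gouveia, L. Santocanale. Fixed-point elimination in the intuitionistic propositional calculus (extended version). *ACM Trans. Comput. Logic* 21(1), 2020. arXiv:1803.01552.
3. W. Ruitenburg. On the period of sequences $(A^n(p))$ in intuitionistic propositional calculus. *J. Symbolic Logic* 49, 1984.
4. S. I. Mardaev. Least fixed points in Grzegorczyk's logic and in the intuitionistic propositional logic. *Algebra and Logic* 32(5), 1993.
5. S. I. Mardaev. Convergence of positive schemes in S4 and Int. *Algebra and Logic* 33(2), 1994.
6. S. Ghilardi, L. Santocanale. Free Heyting algebra endomorphisms: Ruitenburg's theorem and beyond. *Math. Structures Comput. Sci.* 30(6), 2020. arXiv:1901.01252.
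7. T. Litak. Ruitenburg's theorem mechanized and contextualized. *FICS 2024*. arXiv:2402.01840.
8. K. Papafilippou, D. Fernández-Duque. Exponential lower bounds on definable fixed points. *CSL 2025*, LIPIcs 326, 25:1–25:19.
9. E. Jeřábek. Proof complexity of intuitionistic implicational formulas. *Ann. Pure Appl. Logic* 168, 2017. arXiv:1512.05667.
10. L. G. Valiant. Short monotone formulae for the majority function. *J. Algorithms* 5, 1984.
11. M. Ajtai, J. Komlós, E. Szemerédi. Sorting in $c\log n$ parallel steps. *Combinatorica* 3, 1983.
12. S. J. Berkowitz. On some relationships between monotone and non-monotone circuit complexity. Technical report, University of Toronto, 1982.
13. L. Aceto, A. Achilleos, E. Anastasiadi, A. Francalanza, A. Ingólfsdóttir. Complexity results for modal logic with recursion via translations and tableaux. *Log. Methods Comput. Sci.* 20(3), 2024. arXiv:2306.16881.
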